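\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Pairs of peaks for a critical magnetic equation]{Multiplicity beyond the category bound for a magnetic Schr\"odinger equation with exponential critical growth in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

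\begin{abstract}
We consider the equation
\[
\Big(\frac{\e}{i}\nabla-A(x)\Big)^2u+V(x)u=f(|u|^2)u\quad\text{in }\R^2,
\]
where $A$, $V$ and $f$ are continuous and $f$ may have exponential critical growth. If $V$ has $\ell$ wells $\Lambda_j$ with minimum sets $M_j$, we find, for small $\e$, at least $3^{\ell-1}\big(\ell+2\sum_j\cat_{\Lambda_j}(M_j)\big)$ geometrically distinct concentrating solutions, with up to two peaks in each well. For one well this raises the known bound $\cat$ to $2\cat+1$. Neither monotonicity nor the Ambrosetti--Rabinowitz condition is assumed, and the energy of the solutions may exceed the Trudinger--Moser compactness threshold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The subject of this paper is the number of semiclassical states of
\begin{equation}\label{eq}
\Big(\frac{\e}{i}\nabla-A(x)\Big)^2u+V(x)u=f(|u|^2)u\quad\text{in }\R^2,
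\end{equation}
where $\e>0$ is small, $u:\R^2\to\C$ has finite energy, and $A:\R^2\to\R^2$ and $V:\R^2\to\R$ are continuous.

Solutions of \eqref{eq} are the profiles of standing waves of the nonlinear Schr\"odinger equation in an electromagnetic field, with $\e$ in the role of Planck's constant. If $u$ is a solution, so is $e^{i\theta}u$. Two solutions are \emph{geometrically distinct} if they are not related in this way.

For $A\equiv0$, the study of concentrating solutions began with \cite{FW}. Del Pino and Felmer \cite{dPF} treated local minima of $V$, and Cingolani and Lazzo \cite{CL} bounded the number of solutions from below by the category of the minimum set. Existence under Berestycki--Lions conditions is proved in \cite{BJ,BJT}, and in \cite{ZO} for exponential critical growth. For real subcritical problems, more solutions are known among sign-changing functions: see \cite{BCW} for a count of two-nodal solutions, \cite{DP} for clusters at a local minimum, and \cite{CW} for a number of solutions that is unbounded as $\e\to0$.

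The magnetic equation was first studied in \cite{EL}. For subcritical $f$, the category bound at a local minimum is in \cite{AFF}. In dimension at least three and under subcritical Berestycki--Lions conditions, \cite{CJS} gives a solution with one peak in each of several wells, and \cite{CJT} gives a cup-length bound for solutions with one peak. Multi-bump solutions are obtained by a reduction method in \cite{PW}.

For exponential critical growth, d'Avenia and Ji \cite{DJ} found $\cat_{M_\delta}(M)$ solutions, where $M$ is the minimum set of $V$ in a well and $M_\delta$ is its $\delta$-neighborhood; see also \cite{DJ2}. Recently d'Avenia, Ji and Li \cite{DJL} obtained $2^\ell-1$ solutions for $\ell$ wells, with at most one peak in each. These three papers assume that $f$ is of class $C^1$, satisfies the Ambrosetti--Rabinowitz condition, and obeys $cs^{(p-4)/2}\le f'(s)\le e^{4\pi s}-1$ with $c$ large enough. The lower bound keeps the total energy below the compactness threshold.

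Here we weaken these hypotheses and obtain more solutions in every case. On the potential we assume:
\begin{itemize}
\item[$(V_1)$] $V\ge V_0$ in $\R^2$ for some $V_0>0$;
\item[$(V_2)$] there are pairwise disjoint bounded domains $\Lambda_1,\dots,\Lambda_\ell$ with $m_j:=\inf_{\Lambda_j}V<\min_{\partial\Lambda_j}V$.
\end{itemize}
We put
\[
M_j:=\{x\in\Lambda_j:V(x)=m_j\},\qquad \kappa_j:=\cat_{\Lambda_j}(M_j),\qquad m^*:=\max_jm_j.
\]
A plane domain has the homotopy type of a graph, so $\kappa_j\in\{1,2\}$. With $F(t):=\int_0^tf$, the conditions on the nonlinearity are:
\begin{itemize}
\item[$(f_1)$] $f:[0,\infty)\to\R$ is continuous and $f(0)=0$;
\item[$(f_2)$] $|f(t)|\le Ce^{\alpha t}$ for some $C,\alpha>0$;
\item[$(f_3)$] there is a real $\varphi\in C_c^\infty(\R^2)$ with $\int F(\varphi^2)>m^*\int\varphi^2$ and $\alpha\|\nabla\varphi\|_2^2<4\pi$;
\item[$(f_4)$] $f(t)=O(t^\sigma)$ as $t\to0^+$, for some $\sigma>0$.
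\end{itemize}
Condition $(f_3)$ concerns a single peak, whatever the number of peaks we look for.

\begin{theorem}\label{main}
Assume $(V_1)$, $(V_2)$ and $(f_1)$--$(f_3)$. Let $\nu\in\{0,1,2\}^\ell\setminus\{0\}$, and assume also $(f_4)$ if some $\nu_j=2$. For all small $\e>0$, problem \eqref{eq} has at least
\[
N(\nu):=\sum_{j:\,\nu_j\ne0}(\kappa_j+\nu_j-1)
\]
geometrically distinct solutions with $\nu_j$ peaks in $\Lambda_j$ for every $j$, in the following sense. Let $\e_n\to0^+$ and let $u_n$ be one of these solutions for $\e=\e_n$. Along a subsequence there are points $x_{n,p}$, $1\le p\le\sum_j\nu_j$, of which $\nu_j$ lie in $\Lambda_j$, such that:
\begin{itemize}
\item[(i)] $|x_{n,p}-x_{n,q}|/\e_n\to\infty$ for $p\neq q$;
\item[(ii)] if $x_{n,p}\in\Lambda_j$, then $\dist(x_{n,p},M_j)\to0$, and $|u_n(x_{n,p}+\e_n\,\cdot)|$ converges locally uniformly to a positive radial ground state of $-\Delta w+m_jw=f(w^2)w$;
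\item[(iii)] $|u_n(x)|\le C\sum_pe^{-c|x-x_{n,p}|/\e_n}$, with $C,c>0$ independent of $n$.
\end{itemize}
Consequently, under $(f_1)$--$(f_4)$, there are at least $3^{\ell-1}\big(\ell+2\sum_j\kappa_j\big)$ geometrically distinct nontrivial solutions for small $\e$.
\end{theorem}

The last number is at least $\ell\,3^\ell$, to be compared with $2^\ell-1$ in \cite{DJL}. In the setting of \cite{DJ} we get the following.

\begin{corollary}\label{cor}
Assume $(V_1)$, and let $\Lambda$ be a bounded open set with $V_0=\min_\Lambda V<\min_{\partial\Lambda}V$. Let $f$ satisfy $(f_1)$--$(f_4)$ with $m^*=V_0$. Put $M:=\{x\in\Lambda:V(x)=V_0\}$, and suppose that $M_\delta:=\{\dist(\cdot,M)<\delta\}$ lies in $\Lambda$ and has $\ell$ components. For small $\e$, problem \eqref{eq} has at least
\[
3^{\ell-1}\big(2\cat_{M_\delta}(M)+\ell\big)\ \ge\ 2\cat_{M_\delta}(M)+1
\]
geometrically distinct nontrivial solutions $u_\e$. If $\eta_\e$ is a global maximum point of $|u_\e|$, then $V(\eta_\e)\to V_0$ as $\e\to0^+$.
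\end{corollary}

\begin{remark}
(a) The hypotheses of \cite{DJ} and \cite{DJL} imply ours. There $(f_1)$ and $(f_4)$ are clear, $(f_2)$ holds for every $\alpha>4\pi$, and
\[
F(t)\ge\tfrac2pC_pt^{p/2},\qquad C_p>m^*\big(1-\tfrac2p\big)^{(p-2)/2}S_p^{p/2},
\]
where $S_p$ is the best constant in $S_p\|u\|_p^2\le\|u\|_{H^1}^2$. The extremal $U>0$ solving $-\Delta U+U=U^{p-1}$ satisfies $\|U\|_2^2=\frac2p\|U\|_p^p$ and $\|\nabla U\|_2^2=(1-\frac2p)S_p^{p/(p-2)}$. Take $t$ slightly larger than $(m^*/C_p)^{1/(p-2)}$. Then $\varphi=tU(\sqrt{m^*}\,\cdot)$ has $\|\nabla\varphi\|_2<1$ and $\int F(\varphi^2)>m^*\int\varphi^2$. A cut-off gives $(f_3)$ for $\alpha$ close to $4\pi$.

(b) Suppose that $(f_2)$ holds for every $\alpha>4\pi$, that $F\ge0$, and that $\limsup_{t\to\infty}te^{-4\pi t}F(t)=\infty$. By \cite[Theorem 1.5]{IMN} there are $\varphi_n$ with $\|\nabla\varphi_n\|_2<1$, $\|\varphi_n\|_2\to0$ and $\int F(\varphi_n^2)\to\infty$. So $(f_3)$ holds for every $m^*$. An example is $f(t)=e^{4\pi t}-1$, which \cite{DJ,DJL} exclude.

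(c) If $(f_2)$ holds for every $\alpha>0$, then $(f_3)$ reduces to the Berestycki--Lions condition $F(t_0)>m^*t_0$ for some $t_0>0$.
\end{remark}

We truncate $f$, as in \cite{ZO}, and work in a neighborhood of approximate solutions, as in \cite{BJ}. Solutions are counted by cup products in that neighborhood, as in \cite{CJT}. The idea of gaining solutions by rotating a pair of peaks comes from \cite{BW,BCW}.

The main difficulty is to keep two peaks apart in the same well. In a magnetic field there is no sign-changing constraint, the relative phase of the peaks is free, and peaks in phase attract each other. Two facts about the limit problem overcome this, and neither needs uniqueness or nondegeneracy of ground states. Two distant ground states are never in equilibrium, whatever their phases (Lemma \ref{nopair}). Two ground states in opposite phase have, under suitable Pohozaev constraints, at least twice the least energy, up to an arbitrarily small error (Lemma \ref{lower}). We do not treat more than two peaks per well, and we leave open whether, in the critical case, the number of solutions is always unbounded as $\e\to0$.

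Section \ref{s2} contains the functional setting and the analysis of the limit problem. Section \ref{s3} proves compactness for the truncated problem, and Section \ref{s4} counts its solutions. In Section \ref{s5} we remove the truncation and prove Theorem \ref{main} and Corollary \ref{cor}.

\subsection*{Notation}
\begin{itemize}
\item $C$ is a positive constant that may vary, $\|\cdot\|_q$ is the norm of $L^q(\R^2)$, and $a^\pm:=\max\{\pm a,0\}$.
\item $B_K(y)$ is the open disk of center $y$ and radius $K$, and $B_K:=B_K(0)$. We identify $\R^2$ with $\C$ when convenient.
\item $\chi_K(x)$ equals $1$ for $|x|\le K$, $\cos\frac{\pi(|x|-K)}{2K}$ for $K\le|x|\le2K$, and $0$ for $|x|\ge2K$.
\item Cohomology is singular, with rational coefficients.
\end{itemize}

\section{The variational framework and the limit problem}\label{s2}

With $A_\e(x)=A(\e x)$ and $V_\e(x)=V(\e x)$, a rescaling turns \eqref{eq} into
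\begin{equation}\label{resc}
\Big(\frac1i\nabla-A_\e\Big)^2u+V_\e u=f(|u|^2)u\quad\text{in }\R^2.
\end{equation}
Let $H_\e$ be the real Hilbert space of those $u\in H^1_{\rm loc}(\R^2,\C)$ for which
\[
\|u\|_\e^2:=\int\Big|\Big(\frac1i\nabla-A_\e\Big)u\Big|^2+V_\e|u|^2<\infty.
\]
The diamagnetic inequality \cite[Theorem 7.21]{LL} gives $\||u|\|_{H^1}\le C\|u\|_\e$, with $C$ independent of $\e$.

For $y\in\R^2$ put
\[
(\T_yv)(x):=e^{iA(\e y)\cdot(x-y)}v(x-y).
\]
Conjugation by $\T_y$ replaces the two potentials by $A(\e y+\e x)-A(\e y)$ and $V(\e y+\e x)$. Let $\e y$ stay in a bounded set and let $K$ be fixed. As $\e\to0$, these potentials are uniformly close on $B_K$ to $0$ and $V(\e y)$. Hence, for $v$ supported in $B_K$, $u\in H_\e$ and small $\e$,
\begin{equation}\label{gauge}
\|\T_yv\|_\e^2=(1+o(1))\int|\nabla v|^2+V(\e y)|v|^2,\qquad
\|\T_y^{-1}u\|_{H^1(B_K)}\le C\|u\|_\e,
\end{equation}
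where $C$ does not depend on $K$.

For $T\ge T_1:=\max\{1,\|\varphi\|_\infty^2\}$, let $f_T(t):=f(\min\{t,T\})$ and $F_T(t):=\int_0^tf_T$. The limit problem is
\begin{equation}\label{lim}
-\Delta v+\mu v=f_T(|v|^2)v,\qquad v\in H^1(\R^2,\C),\quad\mu>0.
\end{equation}
We set
\[
P_\mu(v):=\int\mu|v|^2-F_T(|v|^2),\qquad I_\mu(v):=\tfrac12\|\nabla v\|_2^2+\tfrac12P_\mu(v).
\]
Solutions of \eqref{lim} belong to $H^2$ and satisfy the Pohozaev identity $P_\mu(v)=0$. A \emph{ground state} is a real solution of least energy among the nontrivial real solutions.

In this section $m$ is one of the numbers $m_j$. Since $f_T$ is bounded and continuous, $f_T(0)=0$, and $F_T(t)>mt$ for some $t$, the following known result applies.

\begin{proposition}[\cite{BGK,BJM}]\label{known}
The minimum
\[
c_m:=\min\big\{\tfrac12\|\nabla v\|_2^2:\ v\in H^1(\R^2,\R)\setminus\{0\},\ P_m(v)=0\big\}
\]
exists, is positive, and is the energy of the ground states of \eqref{lim} for $\mu=m$. Every minimizer is a dilation of a ground state. Up to sign and translation, every ground state is positive, radial and nonincreasing.
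\end{proposition}

Let $\W_m$ be the set of positive radial ground states.

\begin{lemma}\label{bound}
There is $T_0$, independent of $T\ge T_1$, such that $w^2\le T_0$ for all $w\in\W_m$. The set $\W_m$ is compact in $H^1$, and its elements have a uniform exponential decay.
\end{lemma}

\begin{proof}
We have $P_m(\varphi)<0$, and $P_m(t\varphi)>0$ for small $t>0$. So $P_m(t\varphi)=0$ for some $t<1$, and $\|\nabla w\|_2^2\le\|\nabla\varphi\|_2^2<4\pi/\alpha$.

Fix $t_0\in(0,1)$ with $|f|\le m/2$ on $[0,t_0^2]$. Since $P_m(w)=0$, we have $w(0)>t_0$, so $w(\rho_0)=t_0$ for some radius $\rho_0$. The function $w'^2+F_T(w^2)-mw^2$ of the radius $\rho$ has derivative $-2w'^2/\rho$ and tends to $0$. It is therefore nonnegative, and $-w'\ge\sqrt{m/2}\,w$ for $\rho\ge\rho_0$. It follows that
\[
w(\rho)\le t_0e^{-\sqrt{m/2}\,(\rho-\rho_0)}\quad(\rho\ge\rho_0),\qquad
\|\nabla w\|_2^2\ge\pi\rho_0\sqrt{m/2}\;t_0^2 .
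\]
In particular $\rho_0\le C$.

Moser's inequality \cite{Mo} for $w-t_0\in H_0^1(B_{\rho_0})$ gives
\[
\int_{B_{\rho_0}}\exp\big(4\pi(w-t_0)^2/\|\nabla\varphi\|_2^2\big)\le C.
\]
Since $|f_T(t)|\le Ce^{\alpha t}$ and $\alpha<4\pi/\|\nabla\varphi\|_2^2$, the function $\Delta w$ is bounded in $L^q(B_{\rho_0})$ for some $q>1$. Hence $w\le C$. All these constants are independent of $T$.

The bounds make $\W_m$ relatively compact in $L^2$, and then in $H^1$ by the equation. It is clearly closed.
\end{proof}

For any two values $T>\max\{T_0,T_1\}$, the ground states of each truncated problem solve the other, so they coincide. Every $H^1$ solution of the untruncated limit problem lies in $H^2\subset L^\infty$, by $(f_2)$ and the Trudinger--Moser inequality. Thus $\W_m$ consists of ground states of the untruncated problem too.

We fix one such $T$ for all the $m_j$. \emph{Until Section \ref{s5} we write $f$ and $F$ for $f_T$ and $F_T$.} In particular, $f$ is bounded.

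\begin{lemma}\label{least}
Let $v\ne0$ solve \eqref{lim} with $\mu\ge m$. Then $I_\mu(v)\ge c_m$. Equality implies $\mu=m$ and $v=e^{i\theta}w(\cdot-y)$ with $w\in\W_m$.
\end{lemma}

\begin{proof}
We have $P_m(|v|)\le P_\mu(v)=0$. So $P_m(t|v|)=0$ for some $t\in(0,1]$, with $t<1$ if $\mu>m$. Hence
\[
I_\mu(v)=\tfrac12\|\nabla v\|_2^2\ge\tfrac12\|\nabla|v|\|_2^2\ge c_m/t^2.
\]
In case of equality, $\mu=m$ and $|v|$ is a minimizer in Proposition \ref{known}, so it is positive. Moreover $|\nabla v|=|\nabla|v||$, so the phase of $v$ is constant. Thus $|v|$ is a ground state.
\end{proof}

The next construction is a local form of the one in \cite{JT}.

\begin{lemma}\label{path}
Every $H^1$-neighborhood of $w\in\W_m$ contains a continuous path $\gamma(s)$, $s\in[-1,1]$, of positive radial functions such that
\[
I_m(\gamma(s))\le c_m,\qquad I_m(\gamma(\pm1))<c_m,\qquad P_m(\gamma(-1))>0>P_m(\gamma(1)).
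\]
\end{lemma}

\begin{proof}
Let $w_{t,\lambda}:=tw(\cdot/\lambda)$. Then $I_m(w_{1,\lambda})=c_m$ and $P_m(w_{1,\lambda})=0$. At $t=1$,
\[
\partial_tI_m(w_{t,\lambda})=(1-\lambda^2)\|\nabla w\|_2^2,\qquad
\partial_tP_m(w_{t,\lambda})=-2\lambda^2\|\nabla w\|_2^2.
\]
Choose $\lambda_-<1<\lambda_+$ close to $1$, and then $t_-<1<t_+$ close to $1$. Follow the polygon through $(t_-,\lambda_-)$, $(1,\lambda_-)$, $(1,\lambda_+)$ and $(t_+,\lambda_+)$.
\end{proof}

The following localization estimate takes the place of a penalization.

\begin{lemma}\label{ims}
There is $r_0>0$ with the following property. Let $B$ and $W\ge V_0$ be continuous, and put
\[
\|u\|_*^2:=\int\Big|\Big(\frac1i\nabla-B\Big)u\Big|^2+W|u|^2,\qquad
\mathcal J(u):=\frac12\|u\|_*^2-\frac12\int F(|u|^2).
\]
Let $\chi,\psi\ge0$ be Lipschitz, with $\chi^2+\psi^2=1$ and $|\nabla\chi|^2+|\nabla\psi|^2\le\eta^2$. If $\|u\|_*<\infty$ and $\|u\|_{L^4(\{\psi>0\})}\le r_0$, then
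\[
\mathcal J(u)\ge\mathcal J(\chi u)-\tfrac12\eta^2\|u\|_2^2,\qquad
\|\psi u\|_*^2\le2\mathcal J'(u)[\psi^2u]+2\eta^2\|u\|_2^2 .
\]
\end{lemma}

\begin{proof}
We have $\hat f(t):=\max_{[0,t]}|f|\le V_0/4+Ct$. By the H\"older, Sobolev and diamagnetic inequalities,
\[
\int\hat f(|u|^2)|\psi u|^2\le\Big(\frac14+Cr_0^2\Big)\|\psi u\|_*^2\le\frac12\|\psi u\|_*^2
\]
if $r_0$ is small. Also $F(|u|^2)-F(|\chi u|^2)\le\hat f(|u|^2)|\psi u|^2$. Both claims now follow from the identities
\begin{gather*}
\|u\|_*^2=\|\chi u\|_*^2+\|\psi u\|_*^2-\int(|\nabla\chi|^2+|\nabla\psi|^2)|u|^2,\\
\langle u,\psi^2u\rangle_*=\|\psi u\|_*^2-\int|\nabla\psi|^2|u|^2.\qedhere
\end{gather*}
\end{proof}

We call $v\in H^1(\R^2,\C)$ an \emph{$r$-cluster of size $k\in\{1,2\}$}, with centers $y_p$, if
\[
\Big\|v-\sum_{p=1}^ke^{i\theta_p}w_p(\cdot-y_p)\Big\|_{H^1}\le r
\]
for some $\theta_p\in\R$ and $w_p\in\W_m$, and if $|y_1-y_2|\ge1/r$ when $k=2$.

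The next lemma says that the force and the current between two peaks cannot both vanish. Interaction estimates of this kind for real problems can be found in \cite{BaL,BT}.

\begin{lemma}\label{nopair}
Assume $(f_4)$. If $r$ is small and $|\mu-m|\le r$, then no $r$-cluster of size $2$ solves \eqref{lim}.
\end{lemma}

\begin{proof}
Suppose the contrary for a sequence $r_n\to0$. After a dilation and a rigid motion we may assume that $m=1$ and
\[
-\Delta v_n+v_n=g_n:=\lambda_nf(|v_n|^2)v_n,\qquad\lambda_n\to1.
\]
Passing to a subsequence, we may also assume that
\[
v_n-\sum_\pm e^{i\theta_\pm}w_\pm(\cdot-y_n^\pm)\to0\ \text{ in }H^1,\qquad y_n^\pm=(\pm d_n/2,0),\quad d_n\to\infty,
\]
with $w_\pm\in\W_1$. By elliptic estimates the convergence is also uniform.

Fix $\gamma\in(0,1)$ with $\gamma(1+\sigma)>1$. Outside two disks of fixed radius around $y_n^\pm$ we have $-\Delta|v_n|+\gamma^2|v_n|\le0$. By comparison and $(f_4)$, on the half-planes $\Omega_\pm:=\{\pm x_1>0\}$,
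\begin{equation}\label{dec}
|v_n|\le Ce^{-\gamma|x-y_n^\pm|},\qquad|g_n|\le Ce^{-\beta|x-y_n^\pm|},\qquad\beta:=\gamma(1+2\sigma)>1.
\end{equation}

Let $G$ be the radial fundamental solution of $-\Delta+1$, so that $v_n=G*g_n$. Recall that $G(\rho)\sim c\rho^{-1/2}e^{-\rho}$ and $G'(\rho)/G(\rho)\to-1$ as $\rho\to\infty$, and that $G+|G'|\le C(1+\rho^{-1})e^{-\rho}$. For $\mathcal K\in\{G,\partial_1G\}$ put
\[
\mathcal E_n[\mathcal K]:=\int_{\Omega_-}\int_{\Omega_+}\overline{g_n(x)}\,\mathcal K(x-y)\,g_n(y)\,dy\,dx .
\]
The corresponding integral over $\Omega_-\times\Omega_-$ is real for the even kernel $G$, and purely imaginary for the odd kernel $\partial_1G$. Therefore
\begin{equation}\label{bal}
\begin{split}
\im\mathcal E_n[G]&=\im\int_{\Omega_-}\overline{g_n}\,v_n=0,\\
\re\mathcal E_n[\partial_1G]&=\re\int_{\Omega_-}\overline{g_n}\,\partial_1v_n=\frac{\lambda_n}2\int_\R F(|v_n(0,x_2)|^2)\,dx_2=o(G(d_n)).
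\end{split}
\end{equation}
The last equality holds because, by \eqref{dec} and $(f_4)$, the line integral is $O(d_ne^{-\gamma(1+\sigma)d_n})$.

Now write $x=y_n^-+s$ and $y=y_n^++t$. For both kernels, $\mathcal K(x-y)/G(d_n)\to e^{s_1-t_1}$ pointwise. This quotient is bounded by $Ce^{|s|+|t|}$ when $|s|,|t|\le d_n/4$. On the remaining region we use
\[
|\mathcal K(x-y)|\le C(1+|x-y|^{-1})e^{-d_n+|s|+|t|}.
\]
By \eqref{dec}, that region contributes $O(e^{-d_n-(\beta-1)d_n/8})=o(G(d_n))$. Dominated convergence then gives, for both kernels,
\[
\frac{\mathcal E_n[\mathcal K]}{G(d_n)}\to e^{i(\theta_+-\theta_-)}a_-a_+,\qquad a_\pm:=\int f(w_\pm^2)w_\pm e^{s_1}\,ds .
\]
By \eqref{bal}, the real and imaginary parts of this limit vanish. So $a_-a_+=0$.

To reach a contradiction we show that $a_\pm>0$. Let $w=w_\pm$, and let $\mathcal I(\rho)$ be the mean of $e^{s_1}$ over $|s|=\rho$. Then $\Delta\mathcal I=\mathcal I$, $\mathcal I'>0$ for $\rho>0$, and $\mathcal I/\mathcal I'$ is bounded on $[1,\infty)$. Green's formula gives
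\[
\Phi(\rho):=\int_{B_\rho}f(w^2)w\,\mathcal I=2\pi\rho\,(w\mathcal I'-w'\mathcal I)\ge2\pi\rho\,w\mathcal I'>0.
\]
Hence $|\Phi'|\le C|f(w^2)|\Phi$ on $[1,\infty)$. By $(f_4)$, $f(w(\rho)^2)$ is integrable in $\rho$. So $\log\Phi$ has a finite limit, and $a_\pm=\Phi(\infty)>0$.
\end{proof}

\begin{lemma}\label{lower}
Given $R_0>0$, there are $r,R_1,C>0$ with the following property. Let $v$ be an $r$-cluster of size $k$ with centers $y_p$. Let $|\xi_p-y_p|\le R_0$ and $R\ge R_1$, and put $a_p:=((-1)^{p-1}\re v)^+$. Suppose that, for $1\le p\le k$,
\[
(-1)^{p-1}\int_{B_1(\xi_p)}v\ \in(0,\infty),\qquad P_m\big(\chi_R(\cdot-\xi_p)a_p\big)=0.
\]
Then $I_m(v)\ge kc_m-C/R^2$.
\end{lemma}

\begin{proof}
Here $o(1)$ refers to $r\to0$. Write $v=a+ib$ with $a,b$ real. The integrals of $w_p(\cdot-y_p)$ over $B_1(\xi_p)$ are bounded away from zero, so the first hypothesis gives $e^{i\theta_p}=(-1)^{p-1}+o(1)$. Thus, uniformly for $s\in[0,1]$,
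\begin{equation}\label{close}
\Big\|\sqrt{a^2+sb^2}-\sum_pw_p(\cdot-y_p)\Big\|_2=o(1),\qquad\|a_p-w_p(\cdot-y_p)\|_4=o(1).
\end{equation}
Moreover $\int_{B_1(\xi_p)}b=0$ for each $p$.

\emph{Step 1: $I_m(v)\ge I_m(a)$ for small $r$.} Put $\|b\|_{(m)}^2:=\int|\nabla b|^2+mb^2$. Then
\[
2I_m(v)-2I_m(a)=\int_0^1\Big(\|b\|_{(m)}^2-\int f(a^2+sb^2)b^2\Big)ds .
\]
Suppose that the integrand is negative for some $s$, along a sequence with $r_n\to0$. Let $\phi_n$ be the corresponding function $\sqrt{a^2+sb^2}$, and let $b_n$ be $b$ normalized by $\|b_n\|_{(m)}=1$. Then $\int f(\phi_n^2)b_n^2\ge1$.

Along a subsequence, $w_{n,p}\to w_p$, $\xi_{n,p}-y_{n,p}\to\zeta_p$ and $b_n(\cdot+y_{n,p})\rightharpoonup b^p$. The limits satisfy $\sum_p\|b^p\|_{(m)}^2\le1$ and $\int_{B_1(\zeta_p)}b^p=0$. Use \eqref{close}, local compactness near the centers, and the bound $|f(t^2)|\le\eta+C_\eta|t|$ away from them. This gives
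\[
1\le\lim_n\int f(\phi_n^2)b_n^2=\sum_p\int f(w_p^2)(b^p)^2 .
\]
The positive function $w_p$ is the first eigenfunction of $-\Delta+m-f(w_p^2)$, with eigenvalue $0$. A nonzero multiple of $w_p$ does not have zero integral on a disk. Hence $\int f(w_p^2)(b^p)^2<\|b^p\|_{(m)}^2$ unless $b^p=0$. The last sum is therefore smaller than $1$, a contradiction.

\emph{Step 2.} We have $I_m(a)=I_m(a^+)+I_m(a^-)$. If $k=1$, then $\|a^-\|_4=o(1)$, so $I_m(a^-)\ge0$ by Lemma \ref{ims} with $\chi=0$.

For $R_1$ large and $r$ small, \eqref{close} shows that the $L^4$ norm of $a_p$ outside $B_R(\xi_p)$ is at most $r_0$, and that $\tilde a_p:=\chi_R(\cdot-\xi_p)a_p\neq0$. By Lemma \ref{ims}, the constraint $P_m(\tilde a_p)=0$ and the definition of $c_m$,
\[
I_m(a_p)\ge I_m(\tilde a_p)-C/R^2=\tfrac12\|\nabla\tilde a_p\|_2^2-C/R^2\ge c_m-C/R^2 .
\]
Summing over $p$ completes the proof.
\end{proof}

\section{The modified problem}\label{s3}

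The modified problem is \eqref{resc} with the truncated nonlinearity. Its solutions are the critical points of the $C^1$ functional
\[
J_\e(u):=\frac12\|u\|_\e^2-\frac12\int F(|u|^2),\qquad u\in H_\e,
\]
which is invariant under multiplication by $S^1\subset\C$.

Fix $\nu$ and discard the wells with $\nu_j=0$, so that $\nu\in\{1,2\}^\ell$. Label the peaks by $p=1,\dots,k$, where $k:=\sum_j\nu_j$, and let $j(p)$ be the well of $p$. Put
\[
E:=\sum_j\nu_jc_{m_j},\qquad N:=N(\nu),\qquad\W:=\bigcup_j\W_{m_j}.
\]
By Lemma \ref{bound} we can fix $\tau>0$ and $R_0>1$ such that
\begin{equation}\label{tau}
\|w\|_{L^2(B_1)}\ge3\tau,\qquad\|w\|_{L^2(\R^2\setminus B_{R_0-1})}\le\frac\tau{2k}\qquad\text{for all }w\in\W.
\end{equation}

Next we fix $r>0$, small enough for the finitely many requirements below. In the expressions $Cr$ and $Cr^2$, the constant does not depend on $r$. In particular we require that the $2r$-neighborhood of $M_j$ lies in $\Lambda_j$, and that $\|\phi\|_\e\le r$ implies $\|\phi\|_4\le r_0$.

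Choose $L\ge1/r$ with $\|w-\chi_Lw\|_{H^1}\le r^2$ for all $w\in\W$. Let $\mathcal S_\e\subset H_\e$ be the compact set of the functions
\[
\sum_{p=1}^ke^{i\theta_p}\T_{y_p}(\chi_Lw_p),\qquad
w_p\in\W_{m_{j(p)}},\quad\dist(\e y_p,M_{j(p)})\le r,\quad|y_p-y_q|\ge4L\ \ (p\ne q).
\]
We work in
\[
\N_\e:=\{u\in H_\e:d(u)\le r\},\qquad d(u):=\dist_{H_\e}(u,\mathcal S_\e).
\]
This set is $S^1$-invariant and bounded, uniformly for small $\e$. The \emph{centers} of $u\in\N_\e$ are the points $y_p$ of any element of $\mathcal S_\e$ within distance $r$ of $u$. The $L^4$ norm of $u$ outside $\bigcup_pB_{2L}(y_p)$ is at most $r_0$.

Let $\e_n\to0$, and let $u_n\in\N_{\e_n}$ have centers $y_{n,p}$. Along a subsequence the indices split into \emph{groups} $g$: two indices are in the same group if $|y_{n,p}-y_{n,q}|$ is bounded, and otherwise this distance tends to infinity. A group belongs to one well $j(g)$ and has one or two elements. Let $y_{n,g}$ be one of its centers. By \eqref{gauge} we may assume that
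\begin{equation}\label{prof}
\e_ny_{n,g}\to x_g\in\Lambda_{j(g)},\qquad v_{n,g}:=\T_{y_{n,g}}^{-1}u_n\rightharpoonup v_g\ \text{ in }H^1_{\rm loc}.
\end{equation}
Again by \eqref{gauge}, $v_g$ is a $Cr$-cluster of size $|g|$ for $m=m_{j(g)}$, whose centers are the limits of $y_{n,p}-y_{n,g}$. The number $\mu_g:=V(x_g)$ is at least $m_{j(g)}$, and it is close to $m_{j(g)}$ when $r$ is small. We take $r$ so small that $v_g\ne0$, that Lemma \ref{lower} applies to $v_g$, and that Lemma \ref{nopair} applies if $|g|=2$.

\begin{lemma}\label{comp}
In this situation the following hold.
\begin{itemize}
\item[(i)] $\liminf_nJ_{\e_n}(u_n)\ge\sum_gI_{\mu_g}(v_g)$.
\item[(ii)] Suppose that $\|J_{\e_n}'(u_n)\|\to0$ and $\limsup_nJ_{\e_n}(u_n)\le E$. Then every group has one element, $x_g\in M_{j(g)}$, and $v_g=e^{i\theta_g}w_g(\cdot-y_g)$ with $w_g\in\W_{m_{j(g)}}$. Moreover
\begin{equation}\label{strong}
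\lim_{K\to\infty}\limsup_n\Big\|u_n-\sum_g\T_{y_{n,g}}(\chi_Kv_g)\Big\|_{\e_n}=0,
\end{equation}
and $d(u_n)<r/2$ for large $n$.
\end{itemize}
\end{lemma}

\begin{proof}
For large fixed $K$ and large $n$, apply Lemma \ref{ims} with $\chi=\sum_g\chi_K(\cdot-y_{n,g})$ and $\psi=\sqrt{1-\chi^2}$. By \eqref{gauge} and weak lower semicontinuity,
\[
\liminf_nJ_{\e_n}(u_n)\ge\sum_gI_{\mu_g}(\chi_Kv_g)-C/K^2.
\]
Letting $K\to\infty$ proves (i).

In case (ii), testing $J_{\e_n}'(u_n)$ with $\T_{y_{n,g}}\phi$, for $\phi\in C_c^\infty$, shows that $v_g$ solves \eqref{lim} with $\mu=\mu_g$. Testing with $\T_{y_{n,g}}(\chi_K^2(v_{n,g}-v_g))$ shows that $v_{n,g}\to v_g$ strongly in $H^1_{\rm loc}$. Lemma \ref{nopair} rules out groups with two elements. By (i), $\sum_gI_{\mu_g}(v_g)\le E$, so equality holds in Lemma \ref{least} for each $g$. This identifies $x_g$ and $v_g$.

The second inequality of Lemma \ref{ims} gives $\limsup_n\|\psi u_n\|_{\e_n}\le C/K$. Since $1-\chi=\psi\cdot\psi/(1+\chi)$, the same bound holds for $(1-\chi)u_n$. Together with the local convergence, this proves \eqref{strong}.

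Finally, for large $n$ the points $y_{n,g}+y_g$ are admissible centers in the definition of $\mathcal S_{\e_n}$. So \eqref{strong} and \eqref{gauge} give $\limsup_nd(u_n)\le Cr^2<r/2$.
\end{proof}

Arguing by contradiction, we deduce from (ii) that there is $\lambda_0>0$ such that, for all small $\e$,
\begin{equation}\label{grad}
\|J_\e'(u)\|\ge\lambda_0\qquad\text{whenever }\ r/2\le d(u)\le r\ \text{ and }\ J_\e(u)\le E+\lambda_0 .
\end{equation}

\begin{lemma}\label{ps}
For fixed $\e$, every sequence $(u_n)\subset\N_\e$ with $J_\e'(u_n)\to0$ has a convergent subsequence.
\end{lemma}

\begin{proof}
Along a subsequence $u_n\rightharpoonup u$. Testing with $\chi_K^2(u_n-u)$ gives strong convergence in $H^1_{\rm loc}$. For large $K$, the supports of all elements of $\mathcal S_\e$ lie in $B_K$. As in the previous proof, Lemma \ref{ims} with $\chi=\chi_K$ then gives $\limsup_n\|(1-\chi_K)u_n\|_\e\le C/K$.
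\end{proof}

\section{Multiple solutions for the modified problem}\label{s4}

We first attach to each $u\in\N_\e$ the positions and phases of its peaks. The positions are local barycenters, in the spirit of \cite{BW,BT}. Put
\[
\varrho_u(x):=\big(\|u\|_{L^2(B_1(x))}-\tau\big)^+.
\]
Let $y_p$ be centers of $u$. By \eqref{tau}, for small $r$ we have $\varrho_u(y_p)>0$, and $\varrho_u=0$ outside $\bigcup_pB_{R_0}(y_p)$. Let $\xi_p(u)$ be the barycenter of the density $\varrho_u$ on $B_{R_0}(y_p)$, so that $|\xi_p-y_p|\le R_0$.

The disks $B_{R_0}(y_p)$ are at mutual distance larger than $2R_0$. Hence the points $\xi_p$ depend only on $u$, up to exchanging two labels in the same well. For $u'$ near $u$ they are the barycenters of $\varrho_{u'}$ on the fixed disks $B_{2R_0}(y_p)$, so they vary continuously. For small $\e$ we have $\e\xi_p\in\Lambda_{j(p)}$.

Ground states are bounded below on $B_{R_0+1}$ by a positive constant. So, for small $r$ and $\e$, the integral $\int_{B_1}\T_{\xi_p}^{-1}u$ is bounded away from zero. Let $z_p(u)\in S^1$ be its phase. For a large $R$, to be chosen below, put
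\[
\Pi_p(u):=P_{m_{j(p)}}\Big(\chi_R\,\big(\re(\overline{z_p}\,\T_{\xi_p}^{-1}u)\big)^+\Big).
\]

If the well $j$ has one peak $p$, we set $\Theta_j:=\Pi_p$ and $Z_j:=z_p^2$. If it has two peaks $p$ and $q$, we define their direction and their magnetic relative phase by
\[
e_j:=\frac{\xi_p-\xi_q}{|\xi_p-\xi_q|},\qquad
e^{i\vartheta_j}:=z_p\overline{z_q}\,\exp\Big(-iA\Big(\e\frac{\xi_p+\xi_q}2\Big)\cdot(\xi_p-\xi_q)\Big),
\]
and we set
\[
\Theta_j:=\Big(\Pi_p+\Pi_q,\ \big(\Pi_p-\Pi_q+i\cot\tfrac{\vartheta_j}2\big)e_j\Big)\in\R\times\C,\qquad Z_j:=z_pz_q .
\]
Exchanging $p$ and $q$ changes the signs of $e_j$, $\vartheta_j$ and $\Pi_p-\Pi_q$. So $\Theta_j$, $Z_j$ and $e_j^2$ do not depend on the labels. With $D:=2k-\ell$, we obtain a continuous $S^1$-invariant map
\[
\Theta:=(\Theta_1,\dots,\Theta_\ell):\N_\e\to S^D=\R^D\cup\{\infty\},
\]
where $\Theta:=\infty$ if some $e^{i\vartheta_j}=1$. It vanishes exactly when all $\Pi_p=0$ and all $e^{i\vartheta_j}=-1$.

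\begin{lemma}\label{link}
Let $h>0$. For every large $R$ and all small $\e$, if $u\in\N_\e$ and $\Theta(u)=0$, then $J_\e(u)\ge E-h$.
\end{lemma}

\begin{proof}
Fix $R\ge R_1$, let $\e_n\to0$, and let $\Theta(u_n)=0$. We use the notation of \eqref{prof}. For $p\in g$ we may assume that $\xi_p(u_n)-y_{n,g}\to\zeta_p$. Then
\[
\T_{\xi_p(u_n)}^{-1}u_n\to e^{iA(x_g)\cdot\zeta_p}\,v_g(\cdot+\zeta_p)\quad\text{in }L^2_{\rm loc}.
\]
If $g=\{p,q\}$, the magnetic factors cancel in the limit of $e^{i\vartheta_j}=-1$. Hence $\int_{B_1(\zeta_p)}v_g$ and $\int_{B_1(\zeta_q)}v_g$ have opposite phases. The conditions $\Pi_p(u_n)=0$ also pass to the limit, because $P_m$ is continuous on $L^2$.

Thus each $v_g$, multiplied by a constant phase, satisfies the hypotheses of Lemma \ref{lower}. Since $\mu_g\ge m_{j(g)}$, Lemma \ref{comp}(i) gives $\liminf_nJ_{\e_n}(u_n)\ge E-C/R^2$. It suffices to take $C/R^2<h$.
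\end{proof}

The topology of the minimum sets enters as follows.

\begin{lemma}\label{loop}
If $\kappa_j=2$, every neighborhood $U\subset\Lambda_j$ of $M_j$ contains a loop with nonzero winding number around some point outside $\Lambda_j$.
\end{lemma}

\begin{proof}
We may take $U$ open. If the claim fails, every simple closed polygon in $U$ bounds a disk in $\Lambda_j$. Then every loop in $U$ is null-homotopic in $\Lambda_j$. The components of $U$ have the homotopy type of graphs, and $\Lambda_j$ is connected. So $U$ is contractible in $\Lambda_j$, and $\kappa_j=1$.
\end{proof}

We now choose the remaining parameters, in this order.
\begin{enumerate}
\item For each $j$, fix $w_j\in\W_{m_j}$ and a path $\gamma_j$ as in Lemma \ref{path}, within distance $r^2$ of $w_j$.
\item Let $h>0$ be any number with $h<\lambda_0$, $12h<\lambda_0r$ and $I_{m_j}(\gamma_j(\pm1))<c_{m_j}-3h$ for all $j$.
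\item Take $R\ge L$ so large that Lemma \ref{link} holds and $P_{m_j}(\chi_R^2\gamma_j(\pm1))$ has the sign of $\mp1$. Require also that replacing $\gamma_j(s)$ by $\chi_R\gamma_j(s)$ changes it by less than $r^2$ in $H^1$, and changes its energy by less than $h/(8k)$.
\item If $\kappa_j=1$, fix a point $x_j\in M_j$. If $\kappa_j=2$, Lemma \ref{loop} gives a loop $x_j(t_j)$, $t_j\in S^1$, that winds around a point $o_j\notin\Lambda_j$. We take it within distance $r/2$ of $M_j$, and so close to $M_j$ that $(V(x_j)-m_j)\|\gamma_j(s)\|_2^2<h/(4k)$.
\item Finally, take $\e$ small.
\end{enumerate}

Let $Q$ be the product of $[-1,1]^k$, with coordinates $s_p$, and of a torus. The coordinates of the torus are the angles $\theta_2,\dots,\theta_k$, one $t_j\in S^1$ for each $j$ with $\kappa_j=2$, and one $e_j\in S^1$ for each $j$ with $\nu_j=2$. Then $\dim Q=D+N-1$. With $\theta_1:=0$, define
\[
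\Gamma:Q\to H_\e,\qquad\Gamma:=\sum_{p=1}^ke^{i\theta_p}\T_{y_p}\big(\chi_R\gamma_{j(p)}(s_p)\big).
\]
Here $y_p=x_j/\e$ if $\nu_j=1$, while the two points of a well with $\nu_j=2$ are $x_j/\e\pm3Re_j$. The summands have disjoint supports. By \eqref{gauge} and our choices, for small $\e$,
\begin{equation}\label{cyc}
d(\Gamma)\le Cr^2<\frac r2\ \text{ and }\ J_\e(\Gamma)<E+\frac h2\ \text{ on }Q,\qquad J_\e(\Gamma)<E-2h\ \text{ on }\partial Q.
\end{equation}

Let $\Xi:\N_\e\to(S^1)^{N-1}$ be the continuous $S^1$-invariant map with components
\[
Z_j\overline{Z_1}\quad(2\le j\le\ell),\qquad e_j^2\quad(\nu_j=2),\qquad
\prod_{p:\,j(p)=j}\frac{\e\xi_p-o_j}{|\e\xi_p-o_j|}\quad(\kappa_j=2).
\]

\begin{lemma}\label{deg}
The map $(\Theta,\Xi)\circ\Gamma:(Q,\partial Q)\to(S^D,S^D\setminus\{0\})\times(S^1)^{N-1}$ has nonzero degree.
\end{lemma}

\begin{proof}
The functions $\gamma_j(s)$ are positive and radial. Hence, along $\Gamma$,
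\[
\xi_p=y_p,\qquad z_p=e^{i\theta_p},\qquad\Pi_p=P_{m_j}(\chi_R^2\gamma_j(s_p)),\qquad\vartheta_j=\theta_p-\theta_q-6R\,A(x_j)\cdot e_j .
\]
Deform linearly $\Pi_p$ to $-s_p$, the term $6R\,A(x_j)\cdot e_j$ to $0$, and $\e\xi_p$ to $x_j$ in the last components of $\Xi$. On $\partial Q$ some $\Pi_p$ stays nonzero, so this is a homotopy of maps of pairs. The resulting map is the composition of two maps.

The first keeps the variables $s_p$ and $e_j$. It applies to each $t_j$ a circle map of nonzero degree. It sends $(\theta_2,\dots,\theta_k)$ to the family of the $e^{i\vartheta_j}=e^{i(\theta_p-\theta_q)}$ and the $Z_j\overline{Z_1}$. The latter is a homomorphism of $(S^1)^{k-1}$ with finite kernel. So the first map has nonzero degree.

The second keeps the images of the $t_j$ and the $Z_j\overline{Z_1}$. In a well with one peak it acts by $s_p\mapsto-s_p$. In a well with two peaks it acts by
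\[
(s_p,s_q,\vartheta,e)\mapsto\Big(-s_p-s_q,\ \big(s_q-s_p+i\cot\tfrac\vartheta2\big)e,\ e^2\Big).
\]
The point $(0,0,1)$ has the two preimages $(0,0,\pi,\pm1)$. They are regular, and their Jacobians have the same sign because multiplication by $e$ is a rotation. So the second map has nonzero degree too.
\end{proof}

\begin{theorem}\label{mod}
For every small $h>0$ there is $\e_h>0$ such that, for $\e<\e_h$, the functional $J_\e$ has at least $N$ critical $S^1$-orbits in $\N_\e\cap\{J_\e<E+h\}$.
\end{theorem}

\begin{proof}
\emph{Step 1: an invariant set.} Put
\[
\tilde J(u):=J_\e(u)+\frac{\lambda_0}2\Big(d(u)-\frac r2\Big)^+,\qquad X:=\{u:d(u)<r,\ \tilde J(u)<E+h\}.
\]
By \eqref{grad}, all critical points in $\N_\e\cap\{J_\e<E+h\}$ lie in $X$.

Consider an equivariant flow $\dot u=-\beta(u)\mathcal V(u)$. Here $\mathcal V$ is a locally Lipschitz pseudo-gradient field with $\|\mathcal V\|_\e\le1$ and $J_\e'[\mathcal V]\ge\frac12\|J_\e'\|$. The locally Lipschitz function $\beta$ takes values in $[0,1]$, and it vanishes near the critical points and on $\{J_\e\le E-2h\}$.

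Since $d$ is $1$-Lipschitz, \eqref{grad} shows that $\tilde J$ does not increase along a trajectory in $X$. Where $\beta\neq0$ we have $J_\e>E-2h$, and so $d<r/2+6h/\lambda_0<r$. Therefore every such flow leaves $X$ positively invariant.

\emph{Step 2: minimax levels.} Let $X^a:=X\cap\{J_\e<a\}$, $Y^a:=X^a/S^1$, $Y:=X/S^1$ and $Y_-:=Y^{E-h}$. By Lemma \ref{link}, $\Theta\ne0$ on $Y_-$. Let $\omega_0\in H^D(Y,Y_-)$ be the pull-back by $\Theta$ of a generator of $H^D(S^D,S^D\setminus\{0\})$. Let $\eta_1,\dots,\eta_{N-1}\in H^1(Y)$ be the classes defined by the components of $\Xi$, and put $\omega_i:=\omega_0\smile\eta_1\smile\dots\smile\eta_i$.

By \eqref{cyc}, $\Gamma$ induces a map $(Q,\partial Q)\to(Y^{E+h/2},Y_-)$. By Lemma \ref{deg}, it pulls $\omega_{N-1}$ back to a nonzero class. Hence the numbers
\[
E_i:=\inf\{a\ge E-h:\ \omega_i\ne0\text{ in }H^*(Y^a,Y_-)\}
\]
satisfy $E-h\le E_0\le\dots\le E_{N-1}\le E+h/2$.

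\emph{Step 3: counting.} We may assume that $X$ contains finitely many critical orbits. Let $a=E_i$. Choose an invariant open neighborhood $U$ of the critical orbits in $X$ at level $a$, so small that every $\eta_l$ vanishes on $U/S^1$. If there are no such orbits, take $U=\emptyset$.

By Lemma \ref{ps} and the usual deformation argument (see \cite{W}), there are $s\in(0,h)$ and a flow as in Step 1 whose map $\phi$ at some fixed time satisfies $\phi(X^{a+s}\setminus U)\subset X^{a-s}$. Put $a':=\max\{a-s,E-h\}$ and $O:=X^{a+s}\cap\phi^{-1}(X^{a'})$. The open set $O$ contains $X^{E-h}$, and $O\cup U\supset X^{a+s}$.

The class $\omega_i$ vanishes on $(Y^{a'},Y_-)$. The flow deforms $(O/S^1,Y_-)$ into that pair, so $\omega_i$ vanishes on $(O/S^1,Y_-)$ too. If $U=\emptyset$, then $O=X^{a+s}$, which contradicts the definition of $E_i$. So $E_i$ is a critical value.

Now let $i<N-1$. The classes $\omega_i$ and $\eta_{i+1}$ vanish, respectively, on the two members of an open cover of $Y^{a+s}$. So their product $\omega_{i+1}$ vanishes on $(Y^{a+s},Y_-)$, and $E_{i+1}\ge a+s>E_i$. We have found $N$ distinct critical values.
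\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

We write again $f_T$ for the truncated nonlinearity. Choose $h(\e)\to0$ with $\e<\e_{h(\e)}$, and consider the solutions given by Theorem \ref{mod} with $h=h(\e)$.

\begin{lemma}\label{unif}
Let $\e_n\to0^+$ and let $u_n$ be one of these solutions for $\e=\e_n$. Along a subsequence there are points $y_{n,p}$, with $\dist(\e_ny_{n,p},M_{j(p)})\to0$ and mutual distances tending to infinity, such that $|u_n(y_{n,p}+\cdot)|\to w_p\in\W_{m_{j(p)}}$ locally uniformly. Moreover
\[
|u_n(x)|\le C\sum_pe^{-\sqrt{V_0/2}\,|x-y_{n,p}|},\qquad\limsup_n\|u_n\|_\infty^2\le T_0<T.
\]
\end{lemma}

\begin{proof}
Lemma \ref{comp}(ii) applies. By Kato's inequality,
\begin{equation}\label{kato}
-\Delta|u_n|+V_0|u_n|\le|f_T(|u_n|^2)|\,|u_n|\le C|u_n|
\end{equation}
in the weak sense. The local estimate for subsolutions gives $|u_n(x)|\le C\|u_n\|_{L^2(B_1(x))}$. So $(u_n)$ is bounded in $L^\infty$. By \eqref{strong}, $|u_n|$ is as small as we wish outside $\bigcup_gB_K(y_{n,g})$, provided $K$ and $n$ are large.

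The function $v_n=v_{n,g}$ solves
\[
-\Delta v_n=-i\operatorname{div}(a_nv_n)-ia_n\cdot\nabla v_n+\big(f_T(|v_n|^2)-|a_n|^2-V(\e_ny_{n,g}+\e_nx)\big)v_n,
\]
where $a_n(x)=A(\e_ny_{n,g}+\e_nx)-A(\e_ny_{n,g})$ is locally bounded, uniformly in $n$. The right-hand side is bounded in $W^{-1,4}_{\rm loc}$. Hence $(v_n)$ is bounded in $W^{1,4}_{\rm loc}$, and $v_n\to v_g=e^{i\theta_g}w_g(\cdot-y_g)$ locally uniformly. Replacing the centers by $y_{n,g}+y_g$ gives the asserted convergence. Lemma \ref{bound} then gives the bound on $\|u_n\|_\infty$.

Outside disks of fixed radius around the centers, \eqref{kato} yields $-\Delta|u_n|+\frac{V_0}2|u_n|\le0$. The decay estimate follows by comparison.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The sequence in Lemma \ref{unif} is arbitrary. So, for small $\e$, all the solutions considered satisfy $|u|^2<T$, and they solve \eqref{resc} with the original $f$. The functions $u(\cdot/\e)$ then solve \eqref{eq}, and they satisfy (i)--(iii) with $x_{n,p}=\e_ny_{n,p}$.

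Suppose that, along a sequence $\e_n\to0$, the same orbit arises from two patterns $\nu$ and $\nu'$. By (ii) and (iii), each peak of one pattern is within $O(\e_n)$ of a peak of the other. By (i) this correspondence is one-to-one, so $\nu=\nu'$. Hence, for small $\e$, the total number of solutions is at least
\[
\sum_{\nu\ne0}N(\nu)=3^{\ell-1}\sum_{j=1}^\ell\big(\kappa_j+(\kappa_j+1)\big)=3^{\ell-1}\Big(\ell+2\sum_{j=1}^\ell\kappa_j\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\Lambda_1,\dots,\Lambda_\ell$ be the components of $M_\delta$. Each of them meets $M$. Its boundary lies in $\overline\Lambda\setminus M$, where $V>V_0$. So $(V_2)$ holds with $m_j=V_0$ and $M_j=M\cap\Lambda_j$. Since $\cat_{M_\delta}(M)=\sum_j\kappa_j$, Theorem \ref{main} gives the stated number of solutions. By (ii) and (iii), a global maximum point of $|u_\e|$ is within $O(\e)$ of one of the peaks, and therefore $V(\eta_\e)\to V_0$.
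\end{proof}

\end{document}
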